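# A short proof of exact recovery in non-stationary blind super-resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Tang and Wakin proved that atomic norm minimization recovers $J$ separated complex exponentials, modulated by unknown waveforms from a random $K$-dimensional subspace, from $O(JK)$ samples up to logarithmic factors. We give a short, self-contained proof with the same separation and the same sample bound. The proof compares the atomic norm with the Frobenius norm, once on descent directions and once on the null space of the measurements. It uses no matrix concentration and no previously constructed dual certificate. It also proves more: the waveform coefficients need not be random, and one draw of the subspace works for all signals simultaneously.

## 1. Introduction

### The setting

Let $M,K\ge1$ be integers, $N=4M+1$ and $\mathbb T=\mathbb R/\mathbb Z$. We write $|\cdot|$ for the Euclidean norm. The columns of $X\in\mathbb C^{K\times N}$ are denoted $X_n$, for $|n|\le 2M$. Put $a(t)=(e^{2\pi int})_{|n|\le 2M}$. The *atomic norm* $\|\cdot\|_{\mathcal A}$ is the norm whose unit ball is the convex hull of the matrices $h\,a(t)^*$ with $h\in\mathbb C^K$, $|h|=1$ and $t\in\mathbb T$.

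A *separated signal with $J$ spikes* is a matrix
$$
X_o=\sum_{j=1}^J c_jh_j\,a(\tau_j)^*,\qquad c_j\in\mathbb C\setminus\{0\},\quad |h_j|=1,
$$
where the points $\tau_j\in\mathbb T$ have pairwise distances at least $1/M$.

Let $b_n$, for $|n|\le 2M$, be independent copies of a random vector $b\in\mathbb C^K$ satisfying
$$
\mathbb E\,bb^*=I,\qquad \max_k|b(k)|^2\le\mu\quad\text{almost surely}.
$$
These conditions force $\mu\ge1$. The measurements are $\mathcal B(X)=(b_n^*X_n)_{|n|\le2M}$, and the recovery program is
$$
\text{minimize }\|X\|_{\mathcal A}\quad\text{subject to}\quad \mathcal B(X)=\mathcal B(X_o).\tag{P}
$$
Throughout, $0<\delta<1$.

### Previous results

**Theorem (Yang, Tang and Wakin [1, Theorem 3.1]).** *There is a numerical constant $C$ with the following property. Let $M\ge64$, and let $X_o$ be a separated signal whose $h_j$ are drawn independently and uniformly from the unit sphere. If*
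$$
M\ge C\mu JK\log(MJK/\delta)\log^2(MK/\delta),\tag{1}
$$
*then (P) recovers $X_o$ with probability at least $1-\delta$.*

This improved a bound of order $J^2K^2$, up to logarithms, obtained by Chi [2] for a single common waveform.

The proof in [1] follows the strategy of Tang, Bhaskar, Shah and Recht [3]. It solves a random Hermite interpolation problem and compares the solution with a deterministic certificate through repeated use of the matrix Bernstein inequality. It then treats the regions near and far from the spikes separately. The argument takes thirteen lemmas and nine appendices, and it imports numerical kernel and coefficient estimates from Candès and Fernandez-Granda [4] and Yang and Xie [5].

I know of no simpler proof in the literature. The closest other results concern different statements:

- Li, Wakin and Tang [6] study denoising in this model.
- Chen, Gao, Mao and Wei [7] allow arbitrary $h_j$ and a weaker separation condition. They analyze a different convex program, by a golfing argument, and need four logarithmic factors.
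- Poon, Keriven and Peyré [8] remove the random sign assumption of [3], also by golfing, for a fixed scalar measure observed through i.i.d. features.
- Fernandez-Granda [9] improves the separation constant of [4] for complete low-frequency data, using finer numerical estimates.

### What is new

Set
$$
L=\log(104MK/\delta),\qquad C_0=2\cdot10^{16}.
$$

**Theorem 1.** *With probability at least $1-\delta$ over the vectors $b_n$, the following holds. For every $J\ge1$ with*
$$
M\ge C_0\,\mu JK L^3,\tag{2}
$$
*every separated signal $X_o$ with $J$ spikes is the unique solution of (P).*

If $M\ge64$, then $L\le3\log(MK/\delta)$, so (1) with $C=27C_0$ implies (2). Thus Theorem 1 contains the theorem of [1] at full strength. It is also uniform over signals, and it confirms the suspicion expressed in [1, §3.2] that the randomness of the $h_j$ is an artifact of the proof. As in [1], the numerical constant is not optimized.

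The main contribution is the proof, which has three short parts.

1. Separated points admit an interpolating partition of unity by nonnegative trigonometric polynomials of degree at most $1.98M$ (§3). This replaces the numerical estimates of [4, 5].
2. The partition reduces the geometry to the case of one spike. It shows that a direction in which the atomic norm does not increase has a large Frobenius norm relative to its atomic norm (§4).
3. A counting argument shows that $\ker\mathcal B$ contains no such direction (§5).

### Sources of the ideas

Comparing two norms on the null space is a known approach to discrete compressed sensing; see Kashin and Temlyakov [10]. The Gram matrix argument in §3 is adapted from quantum query complexity. Barnum, Saks and Szegedy [11] describe algorithms by sequences of Gram matrices, and Belovs and Yolcu [12] reach a target by repeating one small step. Section 5 uses Maurey's empirical method [13] in the manner of the margin bounds in [14]. That method also appears in proofs of restricted isometry [15, 16], a stronger property than we need. No result of these papers is assumed below.

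## 2. Reduction to two inequalities

Let $\mathcal P$ be the space of $\mathbb C^K$-valued trigonometric polynomials $g(t)=\sum_{|n|\le2M}\hat g(n)e^{2\pi int}$. Define the real pairing
$$
\langle X,g\rangle=\operatorname{Re}\sum_n\hat g(n)^*X_n .
$$
Then $\langle h\,a(t)^*,g\rangle=\operatorname{Re}\,g(t)^*h$. Hence the dual of the atomic norm is $\|g\|_\infty=\max_t|g(t)|$. Finite-dimensional duality and Parseval's identity give
$$
\|X\|_{\mathcal A}=\max_{g\in\mathcal P,\ \|g\|_\infty\le1}\langle X,g\rangle,
\qquad
|\langle X,g\rangle|\le\|X\|_F\,\|g\|_{L^2(\mathbb T)}.\tag{3}
$$

We use two classical inequalities.

**Bernstein's inequality** [17, Ch. X]. For $g\in\mathcal P$, we have $\|g'\|_\infty\le4\pi M\|g\|_\infty$. The vector case follows by applying the scalar case to $u^*g$ for unit vectors $u$.

**Hoeffding's inequality** [18]. Let $\xi$ be the average of $s$ independent complex random variables, each of modulus at most $R$. Then
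$$
\mathbb P(|\xi-\mathbb E\xi|>\gamma)\le4e^{-s\gamma^2/(4R^2)}.
$$
This is the real inequality applied to the real and imaginary parts.

The theorem follows from two propositions.

**Proposition A (deterministic).** *Let $M\ge200$, and let $X_o$ be a separated signal with $J$ spikes. Every $Z\in\mathbb C^{K\times N}$ satisfies*
$$
\|X_o+Z\|_{\mathcal A}\ \ge\ \|X_o\|_{\mathcal A}+10^{-6}\|Z\|_{\mathcal A}-10\sqrt{J/M}\,\|Z\|_F .
$$

**Proposition B (probabilistic).** *With probability at least $1-\delta$, every $Z\in\ker\mathcal B$ satisfies*
$$
\|Z\|_F\le14\sqrt{\mu KL^3}\,\|Z\|_{\mathcal A}.
$$

**Proof of Theorem 1.** Work on the event of Proposition B, which does not involve the signal. Condition (2) implies $M\ge200$. For every nonzero $Z\in\ker\mathcal B$, it also gives
$$
10^{-6}\|Z\|_{\mathcal A}-10\sqrt{J/M}\,\|Z\|_F
\ \ge\ \Bigl(10^{-6}-\frac{140}{\sqrt{C_0}}\Bigr)\|Z\|_{\mathcal A}\ >\ 0.\tag{4}
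$$
By Proposition A, $\|X_o+Z\|_{\mathcal A}>\|X_o\|_{\mathcal A}$. ∎

## 3. An interpolating partition of unity

**Lemma 2.** *Let $M\ge200$, and let $\tau_1,\dots,\tau_J\in\mathbb T$ have pairwise distances at least $1/M$. There are trigonometric polynomials $P_1,\dots,P_J$ of degree at most $1.98M$ such that*
$$
P_j\ge0,\qquad \sum_jP_j=1,\qquad P_j(\tau_k)=\begin{cases}1,&j=k,\\0,&j\ne k.\end{cases}
$$

**Proof.** Put $z_j=e^{2\pi i\tau_j}$ and $\Lambda=\operatorname{diag}(z_1,\dots,z_J)$. Call a $J\times J$ matrix $G$ *reachable in degree $d$* if
$$
G_{jk}=F(z_j)^*F(z_k)
$$
for some vector-valued polynomial $F$ of degree at most $d$ with $|F(z)|\le1$ on the unit circle. The values of $F$ may lie in any finite-dimensional complex Euclidean space.

It suffices to show that $I$ is reachable in degree at most $1.98M$. Indeed, the vectors $F(z_j)$ are then orthonormal. The polynomials
$$
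P_j(t)=|F(z_j)^*F(e^{2\pi it})|^2
$$
have the required degree and values, and $\sum_jP_j\le1$ by Bessel's inequality. The remainder $1-\sum_jP_j$ is nonnegative and vanishes at every $\tau_k$, so we add it to $P_1$.

*Step 1: a rule for changing the Gram matrix.* We claim:

> If $S,T\succeq0$ and $S+T$ is reachable in degree $d$, then $S+\Lambda^*T\Lambda$ is reachable in degree $d+1$.

Let $F$ realize $S+T$, and write $S_{jk}=u_j^*u_k$ and $T_{jk}=w_j^*w_k$. The vectors $F(z_j)$ and the vectors $(u_j,w_j)$ have the same Gram matrix. So $F(z_j)\mapsto(u_j,w_j)$ defines a linear isometry on the span of the $F(z_j)$. Extend it by zero on the orthogonal complement to a contraction $U$, and write $UF=(F_1,F_2)$. The polynomial $(F_1(z),zF_2(z))$ has norm at most $1$ on the circle, and its Gram matrix has entries $S_{jk}+\bar z_jz_kT_{jk}$. This proves the claim.

*Step 2: a starting point near $I$.* Let $m=\lceil4M/5\rceil$ and $v(z)=m^{-1/2}(1,z,\dots,z^{m-1})$. The polynomial $v\otimes v$ has degree $2m-2$ and norm $1$ on the circle. Its Gram matrix is $I+E$, where $E$ is Hermitian with zero diagonal and
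$$
|E_{jk}|=|v(z_j)^*v(z_k)|^2\le\frac1{m^2\sin^2\pi(\tau_k-\tau_j)}\qquad(j\ne k).
$$
The real numbers $\tau_k+n$, with $n\in\mathbb Z$, are $1/M$-separated. The identity $\pi^2/\sin^2\pi x=\sum_{n\in\mathbb Z}(x+n)^{-2}$ therefore gives, for each $j$,
$$
\sum_k|E_{jk}|\le\frac{2}{\pi^2m^2}\sum_{p\ge1}\frac{M^2}{p^2}=\frac{M^2}{3m^2}\le\frac{25}{48}.
$$

*Step 3: removing $E$ in equal steps.* Let $\ell=\lceil3M/8\rceil$. Define a Hermitian matrix $W$ with zero diagonal by
$$
W_{jk}=\frac{E_{jk}}{\ell\,(1-\bar z_jz_k)}\qquad(j\ne k).
$$
Since $|1-\bar z_jz_k|\ge2\sin(\pi/M)\ge6/M$, we have $|W_{jk}|\le\frac49|E_{jk}|$. The operator norm of a Hermitian matrix is at most its largest absolute row sum, so
$$
\|E\|+2\|W\|\le\frac{25}{48}\cdot\frac{17}{9}=\frac{425}{432}<1 .
$$
Put $T=W+\|W\|I$. Then
$$
0\preceq T\preceq2\|W\|I,\qquad T-\Lambda^*T\Lambda=E/\ell .
$$
For every $\theta\in[0,1]$, the matrix $S=I+\theta E-T$ is therefore positive semidefinite. Step 1 passes from $I+\theta E$ to $I+(\theta-1/\ell)E$ at the cost of one degree. Starting at $\theta=1$ and taking $\ell$ steps, we reach $I$ in degree
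$$
2m-2+\ell\le1.975M+1\le1.98M.\qquad∎
$$

## 4. Proof of Proposition A

Absorb the phase of $c_j$ into $h_j$, so that $c_j>0$. Put $\eta=10^{-6}$. Given any $g\in\mathcal P$ with $\|g\|_\infty\le1$, we will construct $f\in\mathcal P$ such that $q=f+\eta g$ satisfies
$$
\|q\|_\infty\le1,\qquad q(\tau_j)=h_j\ \text{ for all } j,\qquad\text{and}\qquad\|f\|_{L^2}\le10\sqrt{J/M}.\tag{5}
$$

This proves the proposition. Choose $g$ with $\langle Z,g\rangle=\|Z\|_{\mathcal A}$. By (3) and (5),
$$
\langle Z,q\rangle\ge\eta\|Z\|_{\mathcal A}-10\sqrt{J/M}\,\|Z\|_F,\tag{6}
$$
while
$$
\|X_o+Z\|_{\mathcal A}\ge\langle X_o+Z,q\rangle=\sum_jc_j+\langle Z,q\rangle\ge\|X_o\|_{\mathcal A}+\langle Z,q\rangle .
$$

*Step 1: the Fejér kernel.* Let $r=\lceil M/50\rceil\ge4$ and
$$
\kappa(x)=\Bigl|\frac1r\sum_{n=0}^{r-1}e^{2\pi inx}\Bigr|^2=\Bigl(\frac{\sin\pi rx}{r\sin\pi x}\Bigr)^2 .
$$
This polynomial has degree $r-1$ and mean $1/r$, so $\sum_{k=0}^{r-1}\kappa(x-k/r)=1$. Given $|x|\le\frac12$, choose $k\in\{\lfloor rx\rfloor,\lfloor rx\rfloor+1\}$ not divisible by $r$. Then $|x-k/r|\le1/r$, and hence
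$$
1-\kappa(x)\ge\kappa(x-k/r)\ge\frac{\sin^2\pi rx}{\pi^2}
=\kappa(x)\Bigl(\frac{r\sin\pi x}{\pi}\Bigr)^2\ge\kappa(x)\Bigl(\frac{2rx}{\pi}\Bigr)^2.\tag{7}
$$

*Step 2: one spike.* Fix $j$. Write $t=\tau_j+x$ with $|x|\le\frac12$, and abbreviate $\kappa=\kappa(x)$. Define
$$
g_j(t)=g(\tau_j)+g'(\tau_j)\frac{\sin2\pi x}{2\pi},
\qquad
f_j(t)=\kappa(x)\bigl(h_j-\eta g_j(t)\bigr).
$$
The polynomial $f_j$ has degree at most $r$.

The functions $g$ and $g_j$ have the same value and first derivative at $\tau_j$. By Bernstein's inequality, both have second derivative bounded by $(4\pi M)^2$. Taylor's theorem and (7) give
$$
\kappa\,|g-g_j|\le\kappa\,(4\pi Mx)^2\le(2\pi^2M/r)^2(1-\kappa)\le10^4\pi^4(1-\kappa).
$$
Now
$$
f_j+\eta g=\kappa h_j+\eta(1-\kappa)g+\eta\kappa(g-g_j).
$$
This equals $h_j$ at $\tau_j$. Since $\eta(1+10^4\pi^4)<0.98$, it satisfies
$$
|f_j+\eta g|\le\kappa+0.98(1-\kappa)\le1\quad\text{on }\mathbb T.\tag{8}
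$$

Next, $|g_j|\le1+4M|\sin\pi x|$ and $\sqrt\kappa\,|\sin\pi x|\le1/r$. Thus $\sqrt\kappa\,|g_j|\le201$, and
$$
|f_j|^2\le(1+201\eta)^2\kappa\le2\kappa,\qquad\text{so}\qquad\|f_j\|_{L^2}^2\le2/r .
$$

*Step 3: all spikes.* With $P_j$ from Lemma 2, put $f=\sum_jP_jf_j$. Each $P_j$ has degree at most $\lfloor1.98M\rfloor=2M-r$, so $f\in\mathcal P$. At every point,
$$
q=f+\eta g=\sum_jP_j\,(f_j+\eta g)
$$
is a convex combination of the vectors in (8). Hence $\|q\|_\infty\le1$ and $q(\tau_j)=h_j$. Convexity also gives $|f|^2\le\sum_jP_j|f_j|^2\le\sum_j|f_j|^2$, so
$$
\|f\|_{L^2}^2\le2J/r\le100J/M .
$$
This proves (5). ∎

## 5. Proof of Proposition B

*Step 1: a finite dictionary.* Let $\Gamma\subset\mathbb T$ consist of $13M$ equally spaced points, and let $e_1,\dots,e_K$ be the standard basis of $\mathbb C^K$. The set
$$
\mathcal D=\bigl\{3\sqrt K\,\omega\,e_k\,a(t)^*:\ \omega\in\{\pm1,\pm i\},\ 1\le k\le K,\ t\in\Gamma\bigr\}
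$$
has $52MK$ elements. We claim that its convex hull contains the atomic unit ball.

Every point of $\mathbb T$ is within $1/(26M)$ of $\Gamma$. For $g\in\mathcal P$, Bernstein's inequality therefore gives
$$
\max_{t\in\Gamma}|g(t)|\ge(1-4\pi/26)\|g\|_\infty\ge\tfrac12\|g\|_\infty .
$$
One of the $2K$ real coordinates of $g(t)$ has modulus at least $|g(t)|/\sqrt{2K}$. Hence
$$
\max_{D\in\mathcal D}\langle D,g\rangle\ge\frac{3}{2\sqrt2}\|g\|_\infty\ge\|g\|_\infty,
$$
and the claim follows from the separating hyperplane theorem.

Put $R=3\sqrt{\mu K}$. Call $\beta\in\mathbb C^K$ *admissible* if all its coordinates have modulus at most $\sqrt\mu$. Then
$$
|\beta^*Y_n|\le R\quad\text{for all admissible }\beta,\text{ all }Y\in\operatorname{conv}\mathcal D\text{ and all }n.\tag{9}
$$

*Step 2: the good event.* For a matrix $Y$ and $\gamma>0$, define
$$
\Phi_Y(\gamma)=\sum_{|n|\le2M}\mathbb P_b\bigl(|b^*Y_n|>\gamma\bigr).
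$$
This is a deterministic function of $Y$ and $\gamma$. It depends on the law of $b$, but not on the sampled vectors $b_n$. For fixed $Y$, independence and the inequality $1-p\le e^{-p}$ give
$$
\mathbb P\bigl(|b_n^*Y_n|\le\gamma\text{ for all }n\bigr)\le e^{-\Phi_Y(\gamma)}.
$$

For each integer $s\ge1$, let $\mathcal D_s$ be the set of averages of $s$ elements of $\mathcal D$, with repetition allowed. Put $\gamma_s=2R\sqrt{L/s}$. Take a union bound over all pairs $(s,Y)$ with $Y\in\mathcal D_s$ and $\Phi_Y(\gamma_s)>sL$. The total probability is at most
$$
\sum_{s\ge1}(52MK)^se^{-sL}=\sum_{s\ge1}(\delta/2)^s\le\delta .
$$
So, with probability at least $1-\delta$, all the $b_n$ are admissible and the following holds for every $s\ge1$ and every $Y\in\mathcal D_s$:
$$
|b_n^*Y_n|\le\gamma_s\ \text{ for all }n\quad\Longrightarrow\quad\Phi_Y(\gamma_s)\le sL.\tag{10}
$$
From now on, fix vectors $b_n$ with these properties.

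*Step 3: approximating a null vector.* Let $Z\in\ker\mathcal B$ with $\|Z\|_{\mathcal A}\le1$, and let $s\ge1$. By Step 1, $Z$ is the mean of a probability distribution on $\mathcal D$. Let $Y\in\mathcal D_s$ be the average of $s$ independent draws from that distribution. For each $n$ and each admissible $\beta$, Hoeffding's inequality and (9) give
$$
\mathbb P_Y\bigl(|\beta^*(Y_n-Z_n)|>\gamma_s\bigr)\le4e^{-L}<\frac1{2N}.
$$
We use this bound twice. First take $\beta=b_n$ and recall that $b_n^*Z_n=0$. Then average over $\beta$ distributed as $b$. Summing both bounds over $n$ yields
$$
\mathbb E_Y\Bigl[\#\{n:|b_n^*Y_n|>\gamma_s\}+\Phi_{Y-Z}(\gamma_s)\Bigr]<1 .
$$
Choose $Y$ for which the bracket is less than $1$. The count is then zero, so (10) applies. By the triangle inequality,
$$
\Phi_Z(2\gamma_s)\le\Phi_Y(\gamma_s)+\Phi_{Y-Z}(\gamma_s)\le sL+1 .
$$

Given $0<\gamma\le R$, take $s=\lceil16R^2L/\gamma^2\rceil$. Then $2\gamma_s\le\gamma$. Since $\Phi_Z$ is nonincreasing and $L\ge1$, we obtain
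$$
\Phi_Z(\gamma)\le18R^2L^2/\gamma^2.\tag{11}
$$

*Step 4: integration.* By isotropy and (9),
$$
\|Z\|_F^2=\sum_n\mathbb E_b|b^*Z_n|^2=\int_0^R2\gamma\,\Phi_Z(\gamma)\,d\gamma .
$$
Use $\Phi_Z\le N$ for $\gamma\le R/\sqrt N$, and (11) for larger $\gamma$. Since $\log N\le L$,
$$
\|Z\|_F^2\le R^2+18R^2L^2\log N\le19R^2L^3=171\mu KL^3 .
$$
As $171<14^2$, the proposition follows by homogeneity. ∎

This completes the proof of Theorem 1.

## 6. The spikes and the dual polynomial

The proof in [1] also identifies the spikes and produces a dual polynomial that locates them. Both conclusions follow from the argument above. We keep the normalization $c_j>0$, assume (2), and work on the event of Proposition B.

**The decomposition is unique.** By (7), $\kappa(x)<1$ for $0<|x|\le\frac12$. So (8) shows that every polynomial $q$ constructed in §4 satisfies $|q(t)|<1$ for $t\notin\{\tau_1,\dots,\tau_J\}$.

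Suppose that $X_o=\sum_kw_k\,a(t_k)^*$, with distinct $t_k$, nonzero $w_k\in\mathbb C^K$ and $\sum_k|w_k|=\|X_o\|_{\mathcal A}$. Pairing with $q$ forces every $t_k$ to be one of the $\tau_j$. Pairing with $P_ju$, for $u\in\mathbb C^K$, then shows that the coefficient at $\tau_j$ is $c_jh_j$. Thus the locations and the products $c_jh_j$ are determined.

**A dual polynomial exists.** The map $g\mapsto q$ of §4 is affine. The image $Q$ of the ball $\{g\in\mathcal P:\|g\|_\infty\le1\}$ is therefore compact and convex. Consider the subspace
$$
V=\Bigl\{\sum_n\lambda_nb_ne^{2\pi int}:\ \lambda\in\mathbb C^N\Bigr\},
$$
whose annihilator is $\ker\mathcal B$. If $Q$ and $V$ were disjoint, some nonzero $Z\in\ker\mathcal B$ would satisfy $\langle Z,q\rangle<0$ for all $q\in Q$. This contradicts (4) and (6). Hence some $q\in V$ has $q(\tau_j)=h_j$ for every $j$ and $|q|<1$ elsewhere. This is the dual polynomial of [1, Proposition 2.1].
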